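\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Rate of Escape on Free Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markov chains on finitely many rooted countable sets combine to a random walk
on the free product of these sets. Assuming spectral radius less than $1$,
Gilch proved that the block length of this walk grows almost surely at a
constant positive rate, and he gave three formulas for the rate. We present a
short proof, which compares the $n$-step distribution with an explicit product
measure and applies the Borel--Cantelli lemma. It yields all three formulas,
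needs no assumption on the spectral radius, and shows that the formula which
Gilch obtained for groups holds for arbitrary factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Z_n)_{n\in\mathbb{N}_0}$ be the random walk on a free product
$V=V_1\ast\dots\ast V_r$ which at each step selects a factor $V_i$ with
probability $\alpha_i$ and moves according to a given Markov chain on that
factor. The states are words, and $\ell(x)$ denotes the number of letters of
$x$. The question is whether $\ell(Z_n)/n$ has a constant almost sure limit
$\ell$, the \textit{rate of escape with respect to the block length}, and how
$\ell$ can be read off from the factors.

For random walks on groups the limit exists by Kingman's subadditive ergodic
theorem \cite{kingman}, so that only its value is at issue. Sawyer and Steger
\cite{sawyer} computed the rate of escape on homogeneous trees from a
generating function in two variables. Mairesse and Math\'eus \cite{mairesse}
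computed it on free products of groups from the harmonic measure. Without a
group structure Kingman's theorem does not apply directly. Nagnibeda and Woess
\cite{nagnibeda} handled trees with finitely many cone types by means of exit
times.

The theorem for general free products is due to Gilch
\cite[Theorem 3.3]{gilch}, who assumed that the Green function of the walk has
radius of convergence greater than $1$ and gave two proofs. Both begin with
path decompositions which reduce generating functions on $V$ to those on the
factors. The first proof then shows convergence to an infinite word, builds a
positive recurrent Markov chain from the exit times, checks integrability and
applies the ergodic theorem. The second one computes a double generating
function and invokes a limit theorem of Sawyer and Steger
\cite[Theorem 2.2]{sawyer}. Each proof gives a formula for $\ell$, and a third
formula is derived for groups. The recent central limit theorems of Gilch
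\cite{gilch-clt} and the more general law of large numbers of Gilch and
Oppelmayer \cite{gilch-oppelmayer} build on the exit times and keep the
assumption on the Green function.

Our purpose is to prove the theorem without these tools. We write down a
one-parameter family of product measures $m$ on $V$ and check on a single step
of the walk that $mP\leq\lambda m$, where $P$ is the transition matrix and
$\lambda$ is explicit. Summation over the words of length $k$ gives a bound of
the form
$$
\Prob_o[\ell(Z_n)=k]\leq C\,e^{(\rho-1)(k-\sigma n)}.
$$
The factor $\rho-1$ changes sign at one value of the parameter, and the value
of $\sigma$ at that point must then be the rate of escape.

The ingredients have known sources. Our parametrization
\eqref{ti} is the substitution by which Cartwright and Soardi
\cite{cartwright-soardi}, McLaughlin \cite{mclaughlin}, Voiculescu
\cite{voiculescu} and Woess \cite{woess86} computed Green functions on free
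products; see \cite[Section 9]{woess}. The closest earlier argument is the
second proof in \cite[Section 4]{gilch}. Our measure $m$ is modelled on the
last exit generating function used there, and the sum in \eqref{rho} occurs
there as well. Lemma \ref{sphere} uses the normalization of the Markovian
multiplicative measures of \cite{mairesse}, and the final step is an
exponential bound of Chernoff's type. The saving comes from taking the
substitution as a definition. One then has neither to identify $m$ with a
generating function on $V$ nor to continue such a function beyond $z=1$. No
result of the papers above is used in our proofs.

Section \ref{sec-free} fixes the setting and the parameter. In Section
\ref{sec-proof} we prove that $\ell$ exists and compute it. Section
\ref{sec-formulas} translates the result into the three formulas of
\cite{gilch}. Section \ref{sec-examples} contains two examples, and Section
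\ref{sec-remarks} treats other length functions and infinitely many factors.

\section{Free Products}\label{sec-free}

\subsection{The Random Walk}
Let $\I=\{1,\dots,r\}$ with $r\geq2$. For $i\in\I$ let
$P_i=\bigl(p_i(v,w)\bigr)$ be a stochastic matrix on a finite or countable set
$V_i$ with root $o_i$. The sets are disjoint, and
$V_i^\times:=V_i\setminus\{o_i\}$. Of the standing assumptions of \cite{gilch}
we keep only $p_i(o_i,o_i)=0$.

The \textit{free product} $V$ consists of the empty word $o$ and all words
$x=x_1\dots x_k$ over $\bigcup_i V_i^\times$ in which adjacent letters belong
to different factors. Such a word has \textit{block length} $\ell(x)=k$, and it
has \textit{type} $\tau(x)=i$ if $x_k\in V_i^\times$. We put
$\ell(o)=\tau(o)=0$. Reading $o_i$ as the empty word, we have for each $i\in\I$
and $x\in V$ a unique decomposition
\begin{equation}\label{decomp}
x=uv\quad\text{with }\tau(u)\neq i\text{ and }v\in V_i,
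\end{equation}
in which $v=o_i$ if and only if $\tau(x)\neq i$. Define $\bar P_i$ by
$\bar p_i(uv,uw):=p_i(v,w)$ for $\tau(u)\neq i$ and $v,w\in V_i$, all other
entries being $0$. Given $\alpha_i>0$ with $\sum_i\alpha_i=1$, the random walk
$(Z_n)$ starts at $o$ and has transition matrix
$$
P=\sum_{i\in\I}\alpha_i\bar P_i .
$$
We write $\Prob_o$ for its law and $p^{(n)}(x,y)$ for the entries of $P^n$.

\subsection{A Common Parameter for the Factors}
For $0\leq t<1$ and $v\in V_i$ let
$G_i(o_i,v|t):=\sum_{n\geq0}p_i^{(n)}(o_i,v)\,t^n$ and
$G_i(t):=G_i(o_i,o_i|t)$. Directly from the definition,
\begin{equation}\label{green}
\begin{aligned}
\sum_{v\in V_i}G_i(o_i,v|t)&=\frac1{1-t},\\
t\sum_{w\in V_i}G_i(o_i,w|t)\,p_i(w,v)&=G_i(o_i,v|t)-\one_{[v=o_i]}.
\end{aligned}
\end{equation}
Let $S_i\in\{2,3,\dots,\infty\}$ be the first return time to $o_i$ of the
$P_i$-chain started at $o_i$. Summing over the successive returns gives
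$G_i(t)=1/(1-\E[t^{S_i}])$, that is,
\begin{equation}\label{renewal}
\frac1{(1-t)\,G_i(t)}=\sum_{n\geq0}\Prob[S_i>n]\,t^n .
\end{equation}

The function $t\mapsto t\,G_i(t)$ increases continuously and strictly from $0$
to $G_i(1)\leq\infty$. Put $\theta:=\min_i G_i(1)/\alpha_i$. For
$0<s<\theta$ we may thus define $t_i=t_i(s)\in(0,1)$ by
\begin{equation}\label{ti}
t_i\,G_i(t_i)=\alpha_i s .
\end{equation}
We also set
\begin{equation}\label{ab}
a_i:=\sum_{n\geq1}\Prob[S_i>n]\,t_i^n,\qquad
b_i:=\frac{a_i}{1+a_i}=1-(1-t_i)\,G_i(t_i),\qquad
B:=\sum_{i\in\I}b_i .
\end{equation}
These functions of $s$ are positive, continuous and strictly increasing, and
they tend to $0$ as $s\to0$. By \eqref{ti} and \eqref{ab},
\begin{equation}\label{key}
\frac{\alpha_i}{t_i}=\alpha_i+\frac{1-b_i}{s}.
\end{equation}

Call the walk \textit{degenerate} if $r=2$ and $S_1=S_2=2$ almost surely, as
happens on $\mathbb{Z}/2\ast\mathbb{Z}/2$. Corollary \ref{radius} will show
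that this is exactly the case which the assumption on the Green function in
\cite{gilch} excludes.

\begin{Lemma}\label{root}
If the walk is not degenerate, there is a unique $s_0\in(0,\theta)$ with
$B(s_0)=1$.
\end{Lemma}
\begin{proof}
It suffices to show that $\lim_{s\to\theta}B(s)>1$. If $\theta<\infty$, choose
$i$ with $G_i(1)=\alpha_i\theta$. Then $t_i\to1$ and $G_i(t_i)$ stays bounded,
so $b_i\to1$, while the other $b_j$ are positive and increasing. If
$\theta=\infty$, then for every $i$ we have $t_i\to1$ and
$a_i\to\E[S_i]-1\in[1,\infty]$. Hence $\lim b_i\geq1/2$, with equality only if
$S_i=2$ almost surely. So $\lim B>1$ unless the walk is degenerate.
\end{proof}

\section{Product Measure Technique}\label{sec-proof}

Fix $s\in(0,\theta)$. Define a measure $m$ on $V$, regarded as a row vector,
by $m(o):=1$ and
$$
m(v):=\frac{G_i(o_i,v|t_i)}{G_i(t_i)}\quad\text{for }v\in V_i^\times,
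\qquad m(x_1\dots x_k):=m(x_1)\cdots m(x_k).
$$
By \eqref{green} and \eqref{renewal} we have $m(V_i^\times)=a_i$. We first
compute the effect of one step of the walk on $m$.

\begin{Lemma}\label{onestep}
Let $\lambda:=1+(1-B)/s$. Then $mP=\lambda m-\delta_o/s$. Consequently
$\lambda>0$, and $p^{(n)}(o,x)\leq\lambda^n m(x)$ for all $n\geq 0$ and
$x\in V$.
\end{Lemma}
\begin{proof}
Let $i\in\I$ and write $x=uv$ as in \eqref{decomp}. For all $w\in V_i$,
including $w=o_i$, we have $m(uw)=m(u)\,G_i(o_i,w|t_i)/G_i(t_i)$. Using
\eqref{green}, \eqref{ti} and \eqref{key} in turn, we get
\begin{equation}\label{factorstep}
\begin{aligned}
\alpha_i\,(m\bar P_i)(x)
&=\frac{\alpha_i\,m(u)}{t_i\,G_i(t_i)}
  \Bigl(G_i(o_i,v|t_i)-\one_{[v=o_i]}\Bigr)\\
&=\Bigl(\frac{\alpha_i}{t_i}-\frac{\one_{[\tau(x)\neq i]}}{s}\Bigr)m(x)
 =\Bigl(\alpha_i+\frac{\one_{[\tau(x)=i]}-b_i}{s}\Bigr)m(x).
\end{aligned}
\end{equation}
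Summation over $i$ gives the identity, and evaluating it at $o$ shows
$\lambda\geq1/s$. Since $\delta_o\leq m$, it follows that
$\delta_oP^n\leq mP^n\leq\lambda^nm$.
\end{proof}

Next we bound the mass of the words of a given length. Let $\rho=\rho(s)>0$ be
the solution of
\begin{equation}\label{rho}
\sum_{i\in\I}c_i=1,\quad\text{where } c_i:=\frac{a_i}{\rho+a_i}.
\end{equation}
It exists and is unique, because the sum decreases strictly from $r\geq2$ to
$0$ as $\rho$ runs through $(0,\infty)$.

\begin{Lemma}\label{sphere}
Let $C:=\max_i(1+a_i/\rho)$. Then $m\{x:\ell(x)=k\}\leq C\rho^k$ for all
$k\geq0$.
\end{Lemma}
\begin{proof}
The case $k=0$ is clear. For $k\geq1$ let $M_k(i)$ be the mass of the words of
length $k$ and type $i$. It suffices to show $M_k(i)\leq C\rho^kc_i$. We have
$M_1(i)=a_i=(\rho+a_i)c_i\leq C\rho\,c_i$, and by induction
\[
M_{k+1}(i)=a_i\sum_{j\neq i}M_k(j)\leq C\rho^k a_i(1-c_i)=C\rho^{k+1}c_i.
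\qedhere
\]
\end{proof}

These two estimates determine the rate of escape.

\begin{Th}\label{main}
If the walk is not degenerate, then
\begin{equation}\label{ell}
\frac{\ell(Z_n)}{n}\ \xrightarrow{n\to\infty}\
\ell:=\frac1{s_0}\sum_{i\in\I}b_i(s_0)\bigl(1-b_i(s_0)\bigr)>0
\qquad\Prob_o\text{-a.s.}
\end{equation}
If it is degenerate, then $\ell(Z_n)/n\to0$ almost surely.
\end{Th}
\begin{proof}
For $s\in(0,\theta)$ put $\sigma=\sigma(s):=\frac1s\sum_ic_i(1-b_i)>0$. Then
\begin{equation}\label{sign}
B-1=\sum_{i\in\I}\Bigl(\frac{a_i}{1+a_i}-\frac{a_i}{\rho+a_i}\Bigr)
=(\rho-1)\,s\,\sigma .
\end{equation}
So $\rho-1$ has the sign of $B-1$, and $\lambda=1-(\rho-1)\sigma$. The two
lemmas and the inequality $y\leq e^{y-1}$ give
\begin{equation}\label{bound}
\Prob_o[\ell(Z_n)=k]\leq C\lambda^n\rho^k\leq C\,e^{(\rho-1)(k-\sigma n)}.
\end{equation}
Let $\varepsilon>0$, and recall that $0\leq\ell(Z_n)\leq n$. By \eqref{bound},
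the number $C(n+1)e^{-|\rho-1|\varepsilon n}$ bounds
$\Prob_o[\ell(Z_n)\geq(\sigma+\varepsilon)n]$ if $\rho<1$, and it bounds
$\Prob_o[\ell(Z_n)\leq(\sigma-\varepsilon)n]$ if $\rho>1$. By the
Borel--Cantelli lemma, almost surely
\begin{equation}\label{squeeze}
\limsup_{n\to\infty}\frac{\ell(Z_n)}n\leq\sigma(s)\ \text{ if }B(s)<1,\qquad
\liminf_{n\to\infty}\frac{\ell(Z_n)}n\geq\sigma(s)\ \text{ if }B(s)>1.
\end{equation}

In the non-degenerate case let $s\to s_0$ along a sequence from each side.
Since $s\sigma\geq\min_i(1-b_i)$ stays away from $0$, Equation \eqref{sign}
shows $\rho\to1$. Hence $c_i\to b_i(s_0)$ and $\sigma(s)\to\ell$, and
\eqref{squeeze} yields \eqref{ell}.

In the degenerate case $\theta=\infty$ and $a_i=t_i<1$, so $B(s)<1$ for all
$s$. As $\sigma(s)\leq1/s$, the claim follows from \eqref{squeeze} by letting
$s\to\infty$.
\end{proof}

\section{Equivalent Formulas}\label{sec-formulas}

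The existence proof is complete. We now compare our hypothesis and our formula
with those of \cite{gilch}, which are expressed through generating functions
on $V$. With $S_o$ the first return time of $(Z_n)$ to $o$, these are
\begin{gather*}
G(o,x|z):=\sum_{n\geq0}p^{(n)}(o,x)\,z^n,\qquad G(z):=G(o,o|z),\\
H_j(z):=\sum_{n\geq2}\Prob_o[S_o=n,\,Z_1\in V_j^\times]\,z^n,\qquad
\xi_i(z):=\frac{\alpha_iz}{1-\sum_{j\neq i}H_j(z)} .
\end{gather*}
The next lemma recovers the classical meaning of \eqref{ti}.

\begin{Lemma}\label{dictionary}
Suppose that $B(s)<1$, and let $z:=1/\lambda(s)\in(0,1)$. Then $s=z\,G(z)$ and
$t_i(s)=\xi_i(z)$ for all $i\in\I$.
\end{Lemma}
\begin{proof}
Here $\rho<1$, so $m(V)<\infty$ by Lemma \ref{sphere}. Iterate the equation
$m=(z/s)\,\delta_o+z\,mP$ of Lemma \ref{onestep}. The remainder $z^nmP^n$ has
mass $z^nm(V)\to0$, so $m=(z/s)\,G(o,\cdot\,|z)$. As $m(o)=1$, this means
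$s=z\,G(z)$ and $G(o,\cdot\,|z)=G(z)\,m$.

Between two visits to $o$ the first letter of $Z_n$ stays in one factor. So an
excursion from $o$ begins with a step into $V_j^\times$ if and only if it ends
with a step from $V_j^\times$. Consider the closed paths at $o$ which end with
such a step. Splitting off either their last excursion or their last step, and
then using \eqref{factorstep}, we get
$$
G(z)\,H_j(z)=z\sum_{x\in V}G(o,x|z)\,\alpha_j\,\bar p_j(x,o)
=z\,G(z)\Bigl(\alpha_j-\frac{b_j}s\Bigr).
$$
Since $1=z\lambda$, Equation \eqref{key} now gives
\[
1-\sum_{j\neq i}H_j(z)
=z\Bigl(\lambda-(1-\alpha_i)+\frac{B-b_i}{s}\Bigr)
=z\Bigl(\alpha_i+\frac{1-b_i}s\Bigr)=\frac{\alpha_iz}{t_i}.\qedhere
\]
\end{proof}

\begin{Cor}\label{radius}
The radius of convergence of $G$ exceeds $1$ if and only if the walk is not
degenerate. In that case $s_0=G(1)$, each $\xi_i(z)$ is analytic at $z=1$, and
$\xi_i:=\xi_i(1)=t_i(s_0)<1$.
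\end{Cor}
\begin{proof}
For a degenerate walk Lemma \ref{dictionary} gives $G(1)\geq s$ for every
$s>0$, so $G(1)=\infty$. Otherwise choose $s\in(s_0,\theta)$. Then $\lambda<1$
and $p^{(n)}(o,o)\leq\lambda^n$. Thus $G$ has radius of convergence greater
than $1$, and so have the $H_j$, whose coefficients are bounded by those of
$G$. Finally let $s\uparrow s_0$ in Lemma \ref{dictionary}, so that $z\to1$.
This gives $s_0=G(1)$ and $1-\sum_{j\neq i}H_j(1)=\alpha_i/t_i(s_0)>0$.
\end{proof}

Theorem \ref{main} therefore covers all walks considered in \cite{gilch}.
Assume from now on that the walk is not degenerate. For $z$ near $1$ put
$$
\beta_i(z):=1-\bigl(1-\xi_i(z)\bigr)\,G_i\bigl(\xi_i(z)\bigr),\qquad
\gamma_{i,j}(z):=\frac{\xi_i(z)}{\alpha_i\,\xi_j(z)}\cdot
\frac{\beta_j(z)}{1-\beta_j(z)} .
$$
Write $\beta_i:=\beta_i(1)=b_i(s_0)$, and let $\nu$ be the probability vector
on $\I$ with $\nu(i)$ proportional to $\alpha_i\beta_i(1-\xi_i)/\xi_i$. The
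following are the formulas of Sections 5, 4 and 3 of \cite{gilch}, in this
order. The first is proved there for groups only.

\begin{Prop}\label{formulas}
The rate of escape satisfies
\begin{align}
\ell&=\sum_{i\in\I}\alpha_i\,\frac{1-\xi_i}{\xi_i}\,
      \bigl(1-(1-\xi_i)\,G_i(\xi_i)\bigr),\label{f1}\\
\ell&=\frac{\sum_{i\in\I}\bigl(1-(1-\xi_i)\,G_i(\xi_i)\bigr)\,
      (1-\xi_i)\,G_i(\xi_i)}
      {\sum_{i\in\I}\xi_i'(1)\,\bigl(G_i(\xi_i)-(1-\xi_i)\,G_i'(\xi_i)\bigr)},
      \label{f2}\\
\frac1\ell&=\Lambda:=\sum_{i\neq j}\nu(i)\,\alpha_j\,
      \frac{1-\xi_j}{1-\xi_i}\,\gamma_{i,j}'(1).\label{f3}
\end{align}
\end{Prop}
\begin{proof}
At $s=s_0$, Equation \eqref{key} reads
$\alpha_i(1-\xi_i)/\xi_i=(1-\beta_i)/s_0$. This turns \eqref{ell} into
\eqref{f1}.

For $s<s_0$ and $z=1/\lambda(s)$, Lemma \ref{dictionary} gives
$$
\sum_{i\in\I}\bigl(\beta_i(1)-\beta_i(z)\bigr)=1-B(s)=s(\lambda-1)=(1-z)\,G(z).
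$$
Dividing by $1-z$ and letting $s\uparrow s_0$, we obtain
$\sum_i\beta_i'(1)=s_0$. By the chain rule this sum is the denominator in
\eqref{f2}. The numerator is $\sum_i\beta_i(1-\beta_i)=s_0\ell$, and
\eqref{f2} follows.

By \eqref{f1} the normalizing factor of $\nu$ is $1/\ell$, whence
$$
\nu(i)\,\alpha_j\,\frac{1-\xi_j}{1-\xi_i}\,\gamma_{i,j}(1)
=\frac{\beta_i}{\ell}\cdot\frac{\alpha_j(1-\xi_j)}{\xi_j}\cdot
 \frac{\beta_j}{1-\beta_j}
=\frac{\beta_i\beta_j}{s_0\ell}.
$$
Multiplying by the logarithmic derivative of $\gamma_{i,j}$ at $1$ and summing,
we find
$$
\Lambda=\frac1{s_0\ell}\sum_{i\neq j}\beta_i\beta_j
\Bigl(\frac{\xi_i'(1)}{\xi_i}-\frac{\xi_j'(1)}{\xi_j}
+\frac{\beta_j'(1)}{\beta_j(1-\beta_j)}\Bigr).
$$
The contributions of the first two terms cancel by symmetry in $i$ and $j$.
Since $\sum_{i:\,i\neq j}\beta_i=1-\beta_j$, what remains is
$\sum_j\beta_j'(1)/(s_0\ell)=1/\ell$.
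\end{proof}

In \cite{gilch} the number $\Lambda$ arises as the limit of $\mathbf{e}_k/k$,
where $\mathbf{e}_k$ is the time at which the first $k$ letters take their
final values. This statement follows as well. A step only appends, alters or
deletes a last letter, and $\ell(Z_n)\to\infty$. Hence almost surely
$k\leq\mathbf{e}_k<\infty$ and $\ell(Z_{\mathbf{e}_k})=k$, so that
$k/\mathbf{e}_k\to\ell$ by Theorem \ref{main}.

\section{Examples}\label{sec-examples}

\subsection{Identical Factors}
Take $r$ copies of one chain, with $\alpha_i=1/r$. At $s_0$ all $b_i$ equal
$1/r$, so \eqref{f1} becomes
$$
\ell=\frac{1-t}{r\,t},\quad\text{where } (1-t)\,G_1(t)=1-\frac1r .
$$
For simple random walk on $\mathbb{N}_0$, reflected and rooted at $0$, we have
$G_1(t)=(1-t^2)^{-1/2}$. With $r=2$ this gives $t=3/5$ and $\ell=1/3$.

\subsection{Three Factors which are not Groups}
In the example of \cite[Section 6.1]{gilch} the weights are $5/9$, $2/9$ and
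$2/9$. The return time $S_1$ equals $2$ or $3$ with probabilities $3/5$ and
$2/5$, and $S_2=S_3=2$. Thus $a_1=t_1+\frac25t_1^2$ and $a_2=a_3=t_2$. The
equation $B=1$ holds at $s_0\approx1.945$, where
$$
t_1\approx0.6657,\quad t_2\approx0.3723,\quad
b_1\approx0.4574,\quad b_2=b_3\approx0.2713.
$$
Formula \eqref{ell} gives $\ell\approx0.3309$. This agrees with the value
obtained in \cite{gilch} from \eqref{f2} and \eqref{f3}.

\section{Remarks}\label{sec-remarks}

The same two lemmas also give the extensions indicated in
\cite[Sections 5 and 7]{gilch}.

\begin{itemize}
\item[I.] \textit{Other length functions.} Let $f$ be a real function on the
letters, and suppose there is $K$ such that $|f(v)|\leq Kn$ whenever
$p_i^{(n)}(o_i,v)>0$. Put $f(x_1\dots x_k):=\sum_jf(x_j)$. Examples are the
number of letters from one factor, and the least number of steps needed to
reach a word from $o$. Then almost surely
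$$
\frac{f(Z_n)}n\ \xrightarrow{n\to\infty}\
\ell_f:=\frac1{s_0}\sum_{i\in\I}(1-b_i)^2\sum_{v\in V_i^\times}f(v)\,m(v),
$$
with $b_i$ and $m$ taken at $s_0$.

To prove this, let $a_i(s,h):=\sum_{v\in V_i^\times}m(v)e^{hf(v)}$. The series
converges for $t_ie^{K|h|}<1$. So $\Psi:=\sum_ia_i(s,h)/(1+a_i(s,h))$ is
smooth near $(s_0,0)$, where it has the value $1$ and the partial derivatives
$B'(s_0)>0$ and $s_0\ell_f$. Fix $\kappa\neq\ell_f$, let $h$ be small with the
sign of $\kappa-\ell_f$, and put $s:=s_0-\kappa hs_0/B'(s_0)$. Then
$$
\lambda=1+\kappa h+o(h),\qquad \Psi=1-s_0(\kappa-\ell_f)h+o(h)<1.
$$
Lemma \ref{sphere} applies to the product measure $me^{hf}$, with $a_i(s,h)$
in place of $a_i$. As $\Psi<1$, the corresponding $\rho$ is less than $1$, so
this measure is finite. By Lemma \ref{onestep},
$\E[e^{hf(Z_n)}]=O(\lambda^n)$. Markov's inequality and the Borel--Cantelli
lemma give $\limsup_n hf(Z_n)/n\leq\log\lambda$ almost surely. Dividing by $h$
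and letting $h\to0$, we get $\limsup_n f(Z_n)/n\leq\kappa$ if $\kappa>\ell_f$,
and $\liminf_n f(Z_n)/n\geq\kappa$ if $\kappa<\ell_f$.

\item[II.] \textit{Infinitely many factors.} Theorem \ref{main} and Formula
\eqref{f1} hold for $\I=\mathbb{N}$ with the same proofs. Indeed,
$G_i(1)/\alpha_i\geq1/\alpha_i\to\infty$, so the minimum defining $\theta$ is
attained. Moreover $t_i\leq\alpha_is$ and $a_i\leq t_i/(1-t_i)$, so
$\sum_ia_i$ converges uniformly on $(0,s]$ for each $s<\theta$. Hence $B$ is
continuous, $\rho$ and $C$ are finite, and the limits $s\to0$ and $s\to s_0$
may be taken term by term.
\end{itemize}

\end{document}
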